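\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\M{\mathcal{M}}
\def\bm{\mathbf{m}}
\def\step#1{\par\medskip\noindent{\bf #1.}}

\title[Nash equilibria on traffic networks]{Nash Equilibria on Traffic Networks: Sharp Conditions for Existence, and Failure of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lighthill--Whitham--Richards model on a network, with drivers who select a route and a departure time. Bressan and Han constructed a Nash equilibrium for finitely many groups with smooth, strictly monotone costs. We prove existence for a continuum of driver types whose costs are coercive, continuous in the departure time, and only nondecreasing and right continuous in the arrival time. Neither of the last two conditions can be dropped. Without monotonicity, an equilibrium still exists if simultaneous departures may be ordered by lottery. Two examples with smooth costs answer questions raised by Bressan and Han: (i) a single group of drivers can have a continuum of equilibria, all with different costs, and (ii) contrary to their conjecture, globally optimal departure rates need not be bounded.
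\end{abstract}

\maketitle

\section{Introduction}

Dynamic traffic assignment compares two ways of distributing a population of drivers over routes and departure times, both going back to Wardrop \cite{W}. In a \emph{globally optimal solution} the total cost is as small as possible. In a \emph{Nash equilibrium} each driver does as well as he can, given the choices of the others. The present paper determines which arrival costs guarantee the existence of an equilibrium, and shows that two properties of a single road are lost on a network.

We work with the model of Bressan and Han \cite{BH3}. On each arc $e$ of a finite directed graph, the density of cars obeys the conservation law \cite{LW,R}
\[
\rho_t+[\rho\,v_e(\rho)]_x=0 .
\]
Drivers who cannot enter an arc at once wait in a queue of unlimited size, served in order of arrival. In \cite{BH3} there are finitely many groups, and a member of group $k$ who leaves at time $s$ and arrives at time $t$ pays $\vp_k(s)+\psi_k(t)$. The main result there, Theorem 4.1, provides a Nash equilibrium when
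\begin{equation}\label{old}
\vp_k,\psi_k\in\mathcal C^1,\qquad \vp_k'<0,\qquad \psi_k'>0,\qquad
\lim_{|t|\to\infty}\big(\vp_k(t)+\psi_k(t)\big)=+\infty .
\end{equation}
The inequality $\psi_k'>0$ yields a bound on the departure rates, on which the proof depends. It excludes the simple case where arriving before a deadline costs nothing. In that case a positive mass of drivers may leave at one instant, and travel times become discontinuous.

On a single road, the case $\psi_k'\geq0$ was treated in \cite{BH1,BH2}, and Lindsey \cite{Li} allowed jumps in the schedule costs at a single bottleneck. On networks, existence is also known for point queues with square integrable departure rates \cite{HFY}, and for junctions with finite buffers \cite{BN}, a model that we do not consider. Meunier and Wagner \cite{MW} allow a continuum of types and very general preferences. However, they assume that exit times are continuous in time and depend continuously on the measure of entering drivers. This fails for the present model when the measure has atoms.

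Our results are the following.
\begin{itemize}
\item A Nash equilibrium exists on every network if $\vp_k$ is continuous, $\psi_k$ is nondecreasing and right continuous, and $\vp_k+\psi_k$ is coercive (Theorem \ref{main}). The theorem also covers a continuum of types, and costs which depend on the route and are not sums of two terms.

\item The conditions on the arrival cost are necessary. For \emph{every} continuous nonincreasing $\vp$, and coercive $\vp+\psi$, equilibria exist for all population sizes if and only if $\psi$ is nondecreasing and right continuous (Theorem \ref{sharp}). This extends a familiar obstruction in the bottleneck model with piecewise linear costs, see \cite{ADL}.

\item With no monotonicity at all, there is an equilibrium for the expected costs, where ties in the queues are broken at random. This is also part of Theorem \ref{main}.

\item Uniqueness, left open in \cite{BH3}, is false in a strong sense. A single group with smooth costs satisfying \eqref{old} can have a continuum of equilibria with pairwise different costs (Theorem \ref{multi}).

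\item It was conjectured in \cite[Section 3]{BH3} that globally optimal departure rates are bounded and compactly supported. We give an example satisfying \eqref{old} in which every optimal departure distribution has an atom (Theorem \ref{opt}).
\end{itemize}

The existence proof uses no bound on the departure rates. We delay each driver by a small random time at \emph{every} node. A single fixed point argument then determines both the choices of the drivers and the resulting flow. The delays are removed by compactness, describing the traffic by a measure on the set of trips. Measures on trajectories are a standard tool in congestion problems \cite{CJS}, and the fixed point argument on distributions of types and actions follows Mas-Colell \cite{MC}. The idea of making the tie-breaking rule part of the solution is due to Simon and Zame \cite{SZ}. Random ordering within a mass departure appears in \cite{ADL}.

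Section 2 sets up the model. Section 3 contains the example on optimal solutions. Existence of equilibria and its sharpness are proved in Section 4, and nonuniqueness in Section 5.

For one group on one road the equilibrium is unique \cite{BH1}; its regularity is studied in \cite{BHM}. Multiple equilibria were known for several groups \cite{BH2} and for several origin-destination pairs with given departure times \cite{Ir}. For one pair, point queues and a given constant inflow, the equilibrium travel times are unique \cite{CCL,OSV}. Optimal solutions for several groups on one road are analyzed in \cite{BHu}, and in \cite{SSA} they are shown to be free of queues on trees with a common schedule cost.

\section{The traffic flow model}

A \emph{path} $p=(e_1,\dots,e_n)$ is a chain of arcs with no loops. The types of drivers form a compact metric space $\Theta$, carrying a finite measure $\pi$ of total mass $G>0$. The types who may use the path $p$ form an open and closed set $\Theta_p$, and these sets cover $\Theta$. A driver of type $\theta\in\Theta_p$ who follows $p$, departing at $s$ and arriving at $t$, pays $C_p(\theta,s,t)$. We assume:

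\begin{itemize}
\item[{\bf(A1)}] Each arc has length $L_e>0$. The speed $v_e$ is continuous with $v_e(0)>0$. The flux $\rho\,v_e(\rho)$ is concave on an interval $[0,\bar\rho_e]$ and vanishes at its endpoints.

\item[{\bf(A2)}] Each $C_p$ is locally bounded. The maps $(\theta,s)\mapsto C_p(\theta,s,t)$ are equicontinuous as $t$ ranges in a bounded set. Each map $t\mapsto C_p(\theta,s,t)$ is upper semicontinuous, and continuous at a.e.\ $t$. For every $D>0$ one has $C_p(\theta,s,t)\to+\infty$ as $|s|\to\infty$, uniformly for $\theta\in\Theta_p$ and $s\le t\le s+D$.
\end{itemize}

\begin{remark}\label{rA2}
Every continuous cost with the stated growth satisfies (A2). So does $\vp_k(s)+\psi_k(t)$, with $\Theta$ finite, if $\vp_k$ is continuous, $\psi_k$ is nondecreasing and right continuous, and $\vp_k(t)+\psi_k(t)\to+\infty$ as $|t|\to\infty$.

By equicontinuity, (A2) implies that $C_p$ is jointly upper semicontinuous. Considering a countable dense set of pairs $(\theta,s)$, one also finds a null set $\mathcal N\subset\R$ such that $C_p$ is jointly continuous at all points with $t\notin\mathcal N$.
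\end{remark}

\subsection{Flow along one arc}
We omit the index $e$. Let $f$ be the maximum flux, and let $g:[0,f]\to\R$ be the inverse of the increasing branch of the flux. Set
\[
\mu\doteq\frac{L}{v(0)},\qquad K(r)\doteq\max_{0\le u\le f}\{ru-Lg(u)\}.
\]
The function $K$ is convex and Lipschitz with constant $f$. It vanishes for $r\le\mu$ and is strictly increasing on $[\mu,\infty[$. Let $H:[0,\infty[\,\to[\mu,\infty[$ be the inverse of this branch. For a triangular flux, which is allowed by (A1) and by \cite{BH3}, one has
\begin{equation}\label{tri}
H(\beta)=\mu+\beta/f .
\end{equation}

Let the finite measure $m$, of mass $|m|$, describe the times at which drivers join the arc, and set $U(s)\doteq m(]-\infty,s[)$. As in \cite{BH1,BH3}, the number of drivers who have left the arc by time $t$ is given by the Lax--Hopf formula
\begin{equation}\label{lax}
V(t)=\min_s\{U(s)+K(t-s)\}.
\end{equation}
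We call $\Lambda m$ the measure with distribution function $V$. It has mass $|m|$ and density at most $f$. Define
\begin{equation}\label{tau}
\tau^-[m](a)\doteq\sup_{s\le a}\big\{s+H\big(m([s,a[)\big)\big\},\qquad
\tau^+[m](a)\doteq\sup_{s\le a}\big\{s+H\big(m([s,a])\big)\big\}.
\end{equation}
These are the exit times of the first and of the last driver who join the arc at time $a$. Similar formulas are used in \cite{BH1,BHM}. Clearly
\begin{equation}\label{fifo}
a+\mu\le\tau^-(a)\le\tau^+(a)\le a+H(|m|),\qquad \tau^+(a)\le\tau^-(a')\quad\text{if } a<a'.
\end{equation}
If $m(\{a\})=0$, the two values $\tau^\pm(a)$ coincide and are denoted by $\tau(a)$. Weak convergence of measures will always refer to bounded continuous test functions.

\begin{lemma}\label{arc}
{\rm(i)} For $0<\beta<|m|$, let $a(\beta)\doteq\sup\{s;\,U(s)<\beta\}$ and $b(\beta)\doteq\min\{t;\,V(t)\ge\beta\}$ be the entrance and exit times of the driver of rank $\beta$. Then
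\[
\tau^-(a(\beta))\le b(\beta)\le\tau^+(a(\beta)).
\]
In particular, if $m$ has no atoms, $\Lambda m$ is the image of $m$ under $\tau$.

{\rm(ii)} If $m_\nu\to m$ weakly and $a_\nu\to a$, then $\Lambda m_\nu\to\Lambda m$ weakly and
\begin{equation}\label{semi}
\tau^-[m](a)\le\liminf_{\nu}\tau^-[m_\nu](a_\nu)\le\limsup_{\nu}\tau^+[m_\nu](a_\nu)\le\tau^+[m](a).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} By \eqref{lax}, $V(t)\ge\beta$ if and only if $t\ge s+H(\beta-U(s))$ whenever $U(s)<\beta$. Write $a=a(\beta)$. Since $U$ is left continuous, we obtain
\[
b(\beta)=\sup_{s\le a}\{s+H(\beta-U(s))\}.
\]
Moreover $U(a)\le\beta\le U(a+)$, so that $m([s,a[)\le\beta-U(s)\le m([s,a])$ for $s\le a$. This proves the inequalities in (i). The last assertion follows because $m$ and $\Lambda m$ are the images of Lebesgue measure on $]0,|m|[$ under $a(\cdot)$ and $b(\cdot)$.

\step2 Given $\delta>0$, weak convergence implies that for all large $\nu$
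\[
U(s-\delta)-\delta\le U_\nu(s)\le U(s+\delta)+\delta\qquad\text{for all } s .
\]
The map $U\mapsto V$ preserves order, and commutes with translations and with the addition of constants. Hence $V_\nu$ and $V$ satisfy the same inequalities, and $\Lambda m_\nu\to\Lambda m$.

\step3 Choose $s_\nu\le a_\nu$ which attains the supremum defining $\tau^+[m_\nu](a_\nu)$ up to $1/\nu$. This sequence is bounded. If a subsequence converges to $s$, along it we have $\limsup m_\nu([s_\nu,a_\nu])\le m([s,a])$. This gives the last inequality in \eqref{semi}. Next, for $s\le a$, $\delta>0$ and $\nu$ large,
\[
\tau^-[m_\nu](a_\nu)\ge s-\delta+H\big(m_\nu(]s-\delta,a-\delta[)\big).
\]
The lower limit of the right side is at least $s-\delta+H(m([s,a-\delta[))$. Letting $\delta\to0$ gives the first inequality.
\end{proof}

\subsection{Flow on the network}
A \emph{trip} consists of a path $p=(e_1,\dots,e_n)$, a type $\theta\in\Theta_p$, and times $t_0,a_1,t_1,\dots,a_n,t_n$. The driver departs at $t_0$, joins the arc $e_j$ at time $a_j$, and leaves it at time $t_j$. Given a measure $\eta$ on the set of trips, let $\lambda_e$ be the distribution of the pair $(a_j,t_j)$ over all trips with $e_j=e$ for some $j$. Let $m_e$ be its first marginal, and write $\tau_e^\pm=\tau_e^\pm[m_e]$.

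\begin{definition}\label{pattern}
Let $\ve\ge0$. The measure $\eta$ is an {\bf $\ve$-pattern} if its marginal on $\Theta$ is $\pi$, if $0\le a_j-t_{j-1}\le\ve$ for a.e.\ trip and all $j$, and if for every arc $e$:
\begin{itemize}
\item[(T1)] the second marginal of $\lambda_e$ is $\Lambda_em_e$;
\item[(T2)] $\tau_e^-(a)\le t\le\tau_e^+(a)$ for $\lambda_e$-a.e.\ $(a,t)$.
\end{itemize}
A {\bf traffic pattern} is a $0$-pattern.
\end{definition}

For finitely many groups, this is a reformulation of the model in \cite[Section 2]{BH3}. By Lemma \ref{arc}(i), following each driver in a solution of that model gives a traffic pattern. Conversely, (T1) is the Lax--Hopf formula, and by (T2) and \eqref{fifo} there is no overtaking. Since exit times have no atoms, they rank the drivers who start on a given arc. Counting the members of each group along this ranking gives the prioritizing functions of \cite{BH2,BH3}.

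Given a traffic pattern and a path $p$, set
\[
T_p^\pm\doteq\tau^\pm_{e_n}\circ\dots\circ\tau^\pm_{e_1}.
\]
A driver who departs at $s$ arrives between $T_p^-(s)$ and $T_p^+(s)$, depending on how ties in the queues are broken. If the departure times have no atoms, then by (T1) no $m_e$ has atoms, and $T_p^-=T_p^+$.

\begin{definition}\label{nash}
A traffic pattern $\eta$ is {\bf globally optimal} if it minimizes $\int C_p(\theta,t_0,t_n)\,d\eta$. It is a {\bf Nash equilibrium} if there is a continuous function $c:\Theta\to\R$ such that:
\begin{itemize}
\item[(N1)] $C_p(\theta,t_0,t_n)=c(\theta)$ for a.e.\ trip;
\item[(N2)] $C_p(\theta,s,T_p^+(s))\ge c(\theta)$ for all $p$, $\theta\in\Theta_p$ and $s\in\R$.
\end{itemize}
\end{definition}

These are the definitions of \cite{BH3}, with one case made explicit. A driver who deviates, and reaches a queue at the very instant of a mass departure, is placed behind that mass. Remark \ref{rtie} shows that existence fails with the opposite convention.

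\begin{definition}\label{mean}
A traffic pattern is an {\bf equilibrium in the mean} if there is a continuous function $c:\Theta\to\R$ such that:
\begin{itemize}
\item[(M1)] the conditional expectation of $C_p(\theta,t_0,t_n)$, given $(\theta,p,t_0)$, equals $c(\theta)$;
\item[(M2)] for all $p$ and $s$ there is a probability measure $\kappa_{p,s}$ on $[T_p^-(s),T_p^+(s)]$ such that $\int C_p(\theta,s,t)\,d\kappa_{p,s}(t)\ge c(\theta)$ for all $\theta\in\Theta_p$.
\end{itemize}
\end{definition}

Here ties are broken by lotteries which are part of the solution. Like prioritizing functions, the lotteries in (M1) may depend on the type. Every Nash equilibrium is an equilibrium in the mean, and the two notions agree if the departure times have no atoms.

\section{Globally optimal solutions}

Under (A1) and \eqref{old}, a globally optimal solution exists by \cite[Theorem 3.1]{BH3}. We show that it may require a mass departure. The reason is that drivers cannot be told to wait at a node. To let an urgent group pass first, the planner must put it in the queue just before the other drivers get there.

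\begin{theorem}\label{opt}
There is a network of two arcs satisfying {\rm(A1)}, with two groups whose costs are smooth and satisfy \eqref{old}, such that in every globally optimal solution a positive mass of drivers departs at a single instant.
\end{theorem}

\begin{proof}
{\bf 1.} Take nodes $A_1,A_2,A_3$ and arcs $\gamma_{12},\gamma_{23}$ with triangular fluxes. Both have $\mu=1$, and the maximum fluxes are $f_{12}=1$, $f_{23}=2$. Group 1 goes from $A_2$ to $A_3$, and group 2 from $A_1$ to $A_3$. Each has mass 2. With $\vp(t)\doteq e^{-Nt}$ and $N$ large, let
\[
\vp_1(t)=\vp(t),\quad \psi_1(t)=2(t-1),\qquad \vp_2(t)=\vp(t+1),\quad\psi_2(t)=t-1 .
\]
Suppose that, in an optimal solution, the departure measure $m$ of group 1 has no atoms. Let $w\in[0,1]$ be the rate at which group 2 reaches $A_2$. The departure cost of this group is at least $\int\vp w\,dt$. Any rate $0\le w\le1$ is produced at exactly this cost by the departure rate $w(t+1)$.

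Let $U,W$ be the distribution functions of $m$ and $w\,dt$. The length of the queue at $A_2$ is the continuous function
\[
q(t)=Z(t)-\inf_{s\le t}Z(s),\qquad Z(t)\doteq U(t)+W(t)-2t .
\]
By \eqref{tri} and \eqref{tau}, a driver who joins $\gamma_{23}$ at time $t$ arrives at $t+1+q(t)/2$. Hence the optimal cost equals
\[
J(m,w)=\int(\vp+2t+q)\,dm+\int\Big(\vp+t+\frac q2\Big)w\,dt ,
\]
and $(m,w)$ minimizes $J$ among pairs with masses 2, with $m$ nonatomic and $0\le w\le1$.

\step2 We claim that $q\equiv0$. Otherwise, let $]a,b[$ be a connected component of $\{q>0\}$. On this interval $q-Z$ is constant. Consider admissible perturbations $(m+\ve\alpha,\,w+\ve\omega)$, $\ve\ge0$, where $\alpha$ and $\omega$ have zero mass and compact support in $]a,b[$. Let $Y$ be the distribution function of $\alpha+\omega\,dt$. For small $\ve$ the running infimum of $Z$ is unchanged, so the new queue is $q+\ve Y$. Differentiating at $\ve=0$ and integrating by parts, we find
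\begin{align*}
0&\le\int(\vp+2t+q)\,d\alpha+\int\Big(\vp+t+\frac q2\Big)\omega\,dt+\int Y\,d\Big(U+\frac W2\Big)\\
&=\int\Big(\vp+\frac W2\Big)d\alpha+\int\Big(\vp-\frac U2\Big)\omega\,dt .
\end{align*}
Since $\vp-U/2$ is strictly decreasing, it must be impossible to move mass of $w$ to later times within $]a,b[$. Hence for some $r\in[a,b]$ we have $w=0$ a.e.\ on $]a,r[$ and $w=1$ a.e.\ on $]r,b[$. Therefore $\vp+W/2$ is strictly convex on $]a,b[$.

Varying $\alpha$, we see that every point of $]a,b[$ in the support of $m$ minimizes $\vp+W/2$ over $]a,b[$. There is at most one such point, and $m$ has no atoms. Thus $m(]a,b[)=0$ and $q'=w-2<0$ on $]a,b[$. This is impossible, because $q>0$ on this interval and $q(t)\to0$ as $t\downarrow a$, also when $a=-\infty$.

\step3 Since $q\equiv0$, the measure $m$ has a density $u$ with $u+w\le2$. Set
\[
h_1\doteq(3-\vp-2t)_+,\qquad h_2\doteq(3-\vp-t)_+ .
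\]
Using $u\le2-w$ and $0\le w\le1$, we obtain
\[
12-J\le\int(h_1u+h_2w)\,dt\le\int\big(h_1+\max\{h_1,h_2\}\big)\,dt .
\]
As $N\to\infty$, by dominated convergence the right side tends to
\[
\int_0^{3/2}(3-2t)\,dt+\int_0^3(3-t)\,dt=\frac{27}4 .
\]
Hence $J\ge21/4-o(1)$.

\step4 Now let all of group 1 depart at time $\delta=N^{-1/2}$, and let group 2 reach $A_2$ at unit rate during $[\delta,\delta+2]$. The arrival times of group 1 are uniformly distributed on $[\delta+1,\delta+2]$, and those of group 2 on $[\delta+2,\delta+3]$. The total cost is at most
\[
4\Big(\delta+\frac12\Big)+2\Big(\delta+\frac32\Big)+4e^{-\sqrt N}=5+o(1).
\]
For $N$ large this is less than $J$, a contradiction.
\end{proof}

\begin{remark}
The theorem disproves the boundedness part of the conjecture in \cite{BH3}. We do not know whether optimal departures always have compact support.
\end{remark}

\section{Nash equilibria}

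\begin{theorem}[existence of equilibria]\label{main}
Assume {\rm(A1)--(A2)}.
\begin{itemize}
\item[(i)] There exists an equilibrium in the mean. In all such equilibria, the departure times lie in a bounded interval which depends only on the data.
\item[(ii)] If the costs $C_p(\theta,s,t)$ are nondecreasing in $t$, every equilibrium in the mean is a Nash equilibrium. In particular, a Nash equilibrium exists.
\end{itemize}
\end{theorem}

We first show that small waiting times disappear in the limit.

\begin{lemma}\label{closed}
Let $\ve_\nu\to0$, and let $\eta_\nu$ be $\ve_\nu$-patterns converging weakly to $\eta$. Then $\eta$ is a traffic pattern. Moreover, fix $p=(e_1,\dots,e_n)$ and $s\in\R$, and suppose that
\[
t_0^\nu=s,\qquad 0\le a_j^\nu-t_{j-1}^\nu\le\ve_\nu,\qquad
\tau_{e_j}^-[m^\nu_{e_j}](a_j^\nu)\le t_j^\nu\le\tau_{e_j}^+[m^\nu_{e_j}](a_j^\nu).
\]
Then all limit points of $t_n^\nu$ lie in the interval $[T_p^-(s),T_p^+(s)]$ determined by $\eta$.
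\end{lemma}

\begin{proof}
The marginal of $\eta$ on $\Theta$ is $\pi$, and $a_j=t_{j-1}$ on its support. For each arc, $\lambda_e^\nu\to\lambda_e$ and $m_e^\nu\to m_e$ weakly, so (T1) follows from Lemma \ref{arc}(ii). Applying \eqref{semi} to a constant sequence of measures, we see that the inequalities in (T2) define a closed set. Hence they hold on the whole support of $\lambda_e^\nu$. Every point in the support of $\lambda_e$ is a limit of points in the supports of $\lambda_e^\nu$, and \eqref{semi} yields (T2) for $\eta$.

For the last assertion, pass to a subsequence such that $t_j^\nu\to t_j$ for all $j$. By \eqref{semi},
\[
\tau^-_{e_j}(t_{j-1})\le t_j\le\tau^+_{e_j}(t_{j-1}).
\]
The conclusion follows because the maps $\tau_e^\pm$ are nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} Set $D\doteq1+\sum_e(1+H_e(G))$. By \eqref{fifo}, this bounds the duration of any trip, even with an added delay of at most one unit at each node. Let
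\[
\bar c\doteq\sup\{C_p(\theta,0,t);\ p\text{ a path},\ \theta\in\Theta_p,\ 0\le t\le D\}.
\]
By (A2) there is $R>0$ such that
\begin{equation}\label{R}
C_p(\theta,s,t)\ge\bar c+1\qquad\text{whenever } |s|\ge R,\quad s\le t\le s+D .
\end{equation}
In an equilibrium in the mean, (M2) with $s=0$ gives $c\le\bar c$. By (M1) and \eqref{R}, almost all departures then lie in $[-R,R]$.

\step2 Fix $0<\ve\le1$. Consider the compact set
\[
S\doteq\{(\theta,p,s);\ \theta\in\Theta_p,\ |s|\le R\},
\]
and let $\Sigma$ be the set of measures on $S$ with marginal $\pi$ on $\Theta$. Let $\M$ be the set of families $\bm=(m_e)$ of measures on $[-R,R+D]$, each with mass at most $G$ and density at most $G/\ve$. Both sets are convex and weakly compact. Since these measures $m_e$ have no atoms, Lemma \ref{arc}(ii) shows that $(\bm,a)\mapsto\tau_e[m_e](a)$ is continuous on $\M\times\R$.

Let $\xi_1,\xi_2,\dots$ be independent random variables, uniform on $[0,1]$. Given $\bm\in\M$, a path $p=(e_1,\dots,e_n)$ and $s\in\R$, define a random trip by
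\begin{equation}\label{noise}
t_0=s,\qquad a_j=t_{j-1}+\ve\xi_j,\qquad t_j=\tau_{e_j}[m_{e_j}](a_j).
\end{equation}
The averaged cost
\[
C_p^\ve(\theta,s,t)\doteq\int_0^1C_p(\theta,s,t+\ve r)\,dr
\]
is continuous by (A2). Hence the functions
\[
\Phi(\bm;\theta,p,s)\doteq\mathbb E\big[C_p^\ve(\theta,s,t_n)\big],\qquad
\Phi_*(\bm;\theta)\doteq\min_{(\theta,p,s)\in S}\Phi(\bm;\theta,p,s)
\]
are continuous. For $\Phi_*$ we use that each $\Theta_p$ is open and closed. Since $\Phi_*\le\bar c$, \eqref{R} gives
\begin{equation}\label{best}
\Phi(\bm;\theta,p,s)\ge\Phi_*(\bm;\theta)\qquad\text{for all } p,\ \theta\in\Theta_p,\ s\in\R .
\end{equation}

\step3 Define the set of best replies
\[
\mathcal B(\bm)\doteq\Big\{\zeta\in\Sigma;\ \int(\Phi-\Phi_*)\,d\zeta=0\Big\}.
\]
It is convex, and $\mathcal B$ has closed graph. It is nonempty: choosing for each $\theta$ the first optimal path in a fixed order, and the earliest optimal time on that path, defines a Borel map.

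For $(\zeta,\bm)\in\Sigma\times\M$, distribute $(\theta,p,s)$ according to $\zeta$, independently of the $\xi_j$, and generate trips by \eqref{noise}. Call $\eta(\zeta,\bm)$ the resulting measure on trips, and $\mathcal L(\zeta,\bm)$ the family of its entrance measures. These have mass at most $G$, since a path uses each arc at most once, and are supported in $[-R,R+D]$. They have density at most $G/\ve$, since $\xi_j$ is independent of $t_{j-1}$. Thus $\mathcal L$ maps $\Sigma\times\M$ into $\M$, and it is continuous.

By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, a multifunction with closed graph and nonempty convex values, from a compact convex subset of a locally convex space into itself, has a fixed point. We obtain $(\zeta^\ve,\bm^\ve)$ with
\[
\zeta^\ve\in\mathcal B(\bm^\ve),\qquad\bm^\ve=\mathcal L(\zeta^\ve,\bm^\ve).
\]
The entrance measures of $\eta^\ve\doteq\eta(\zeta^\ve,\bm^\ve)$ are then the ones used in \eqref{noise}. Hence (T2) holds, and (T1) follows from Lemma \ref{arc}(i). So $\eta^\ve$ is an $\ve$-pattern. Setting $c^\ve\doteq\Phi_*(\bm^\ve;\cdot)$, for every continuous function $h$ on $S$ we have
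\begin{equation}\label{test}
\int h(\theta,p,t_0)\,\big(C_p^\ve(\theta,t_0,t_n)-c^\ve(\theta)\big)\,d\eta^\ve=0 .
\end{equation}

\step4 The measures $\eta^\ve$ are supported in a fixed compact set. The functions $c^\ve$ are bounded and equicontinuous by (A2), because the times in \eqref{noise} do not depend on $\theta$. Along a sequence $\ve\to0$ we thus have $\eta^\ve\to\eta$ weakly and $c^\ve\to c$ uniformly. By Lemma \ref{closed}, $\eta$ is a traffic pattern.

By Remark \ref{rA2}, if $(\theta^\ve,s^\ve,t^\ve)\to(\theta,s,t)$ then
\begin{equation}\label{usc}
\limsup_{\ve\to0}C_p^\ve(\theta^\ve,s^\ve,t^\ve)\le C_p(\theta,s,t),
\end{equation}
and the values converge to the right side if $t\notin\mathcal N$. By (T1), the arrival times under $\eta$ have an absolutely continuous distribution, so $t_n\notin\mathcal N$ for a.e.\ trip. Using Skorokhod's representation of weak convergence and dominated convergence, we can pass to the limit in \eqref{test}. This proves (M1).

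Now fix $p$ and $s\in\R$, and let $\kappa^\ve$ be the law of $t_n$ in \eqref{noise}, with $\bm=\bm^\ve$. A further subsequence converges weakly to a probability measure $\kappa_{p,s}$. By Lemma \ref{closed}, it is supported in $[T_p^-(s),T_p^+(s)]$. For each $\theta\in\Theta_p$, \eqref{best}, \eqref{usc} and Fatou's lemma give
\[
c(\theta)\le\limsup_{\ve\to0}\int C_p^\ve(\theta,s,t)\,d\kappa^\ve(t)\le\int C_p(\theta,s,t)\,d\kappa_{p,s}(t).
\]
This proves (M2), and hence (i).

\step5 Let the costs be nondecreasing in $t$, and let $\eta$ be any equilibrium in the mean. Then (M2) implies (N2). To prove (N1), we show that almost every driver can be imitated by leaving slightly earlier.

For $j\ge2$, the time $t_{j-1}$ has an absolutely continuous distribution by (T1), while $m_{e_j}$ has at most countably many atoms. Hence, for a.e.\ trip,
\[
t_j=\tau^+_{e_j}(t_{j-1}),\qquad j=2,\dots,n .
\]
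On the first arc, \eqref{fifo} gives $\tau^+_{e_1}(s)\le\tau^-_{e_1}(t_0)\le t_1$ for all $s<t_0$. Therefore $T_p^+(s)\le t_n$, and
\[
c(\theta)\le C_p(\theta,s,T_p^+(s))\le C_p(\theta,s,t_n)\qquad\text{for all } s<t_0 .
\]
Letting $s\uparrow t_0$, we find $C_p(\theta,t_0,t_n)\ge c(\theta)$ for a.e.\ trip. By (M1), equality holds almost everywhere.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.1]{BH3}, the bound on the rates being recovered by the argument given there. Suppose that, in a Nash equilibrium, a mass $\beta$ of group $k$ departs along $p$ during $[s_1,s_2]$. The arrival times of these drivers spread over a length at least $\beta/f_{e_n}$. By (N1), their arrival costs differ by at most the oscillation of $\vp_k$ on $[s_1,s_2]$. Thus there are no mass departures if the $\psi_k$ are strictly increasing. Under \eqref{old} the rates are at most $f_{e_n}\max|\vp_k'|/\min\psi_k'$, with extrema taken over $[-R,R+D]$.
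\end{remark}

The assumptions on the arrival cost in part (ii) cannot be weakened.

\begin{theorem}[necessity of the assumptions]\label{sharp}
Consider a single group with cost $\vp(s)+\psi(t)$. Let $\vp$ be continuous and nonincreasing. Let $\psi$ be locally bounded, and continuous from at least one side at each point. Assume that $\vp(t)+\psi(t)\to+\infty$ as $|t|\to\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\psi$ is nondecreasing and right continuous.
\item[(b)] A Nash equilibrium exists on every network satisfying {\rm(A1)}, for every $G>0$.
\item[(c)] On some single road satisfying {\rm(A1)}, a Nash equilibrium exists for arbitrarily large $G$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} By Theorem \ref{main}, (a) implies (b), which implies (c). Assume (c), and consider an equilibrium with cost $c$. A driver who departs at $s$ and arrives at $t\ge s$ pays
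\[
c=\vp(s)+\psi(t)\ge\vp(t)+\psi(t).
\]
Since the arrival rate is at most $f$, the set $\{\vp+\psi\le c\}$ has measure at least $G/f$. Hence $c\to\infty$ as $G\to\infty$. Given a bounded open interval $I$, we can thus choose $G$ so that $c>\vp(t-\mu)+\psi(t)$ on $I$. By (N2) and \eqref{fifo},
\begin{equation}\label{late}
\tau^+(t-\mu)>t\qquad\text{for all } t\in I .
\end{equation}

\step2 We claim that $V$ is strictly increasing on $I$. Suppose that $V(t)=V(t')$ with $t<t'$ in $I$, and let $s^*$ attain the minimum in \eqref{lax} at time $t'$. If $K(t'-s^*)>0$, then $V(t)\le U(s^*)+K(t-s^*)<V(t')$, which is excluded. Hence $s^*\ge t'-\mu$ and
\[
V(t)=U(s^*)\ge m(]-\infty,t-\mu]).
\]
For all $s\le t-\mu$ we then have $K(t-s)\ge V(t)-U(s)\ge m([s,t-\mu])$. This means that $\tau^+(t-\mu)\le t$, contradicting \eqref{late}.

\step3 Let $E$ be the set of pairs $(s,t)$ with $\tau^-(s)\le t\le\tau^+(s)$ and $\vp(s)+\psi(t)=c$. It contains the departure and arrival times of a.e.\ driver. By Step 2, its projection on the $t$-axis is dense in $I$. If $(s,t),(s',t')\in E$ and $t<t'$, then $s\le s'$ by \eqref{fifo}, and hence $\psi(t)\le\psi(t')$. By one-sided continuity, $\psi$ is nondecreasing on all of $I$.

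\step4 Fix $t\in I$. Choose $(s_i,t_i),(s_i',t_i')\in E$ with $t_i\uparrow t$ and $t_i'\downarrow t$ strictly. Then $s_i\uparrow s$ and $s_i'\downarrow s'$, where $s\le s'$ and
\[
\vp(s)+\psi(t-)=c=\vp(s')+\psi(t+).
\]
If $s=s'$, then $\psi$ is continuous at $t$. Otherwise, for $s<r<s'$ we have $t_i\le\tau^+(r)\le t_i'$ for all $i$, so $\tau^+(r)=t$. By (N2), $\vp(r)+\psi(t)\ge c$. Letting $r\uparrow s'$ gives $\psi(t)\ge\psi(t+)$. Since $I$ was arbitrary, (a) follows.
\end{proof}

\begin{remark}\label{rtie}
Theorem \ref{main}(ii) is false if $T_p^+$ is replaced by $T_p^-$ in (N2). Take the network of Theorem \ref{opt}. Give group 1 mass 2 and cost $s^2$, so that it departs entirely at time $0$. Give group 2 a cost $\vp(s)+\psi(t)$ satisfying \eqref{old}. The queue at $A_2$ never exceeds 2. Hence $\tilde\psi\doteq\psi\circ\tau_{23}^-$ lies between $\psi(t+1)$ and $\psi(t+2)$, whatever the size of group 2. It is left continuous, with an upward jump at $0$.

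In an equilibrium for the modified definition, group 2 would satisfy (N1)--(N2) on the road $\gamma_{12}$ with arrival cost $\tilde\psi$. If this group is large enough, the preceding proof with $I=\,]-1,1[$ shows that $\tilde\psi$ is right continuous at $0$, a contradiction.
\end{remark}

\section{Nonuniqueness of equilibria}

\begin{theorem}\label{multi}
There is a network with four nodes and five arcs satisfying {\rm(A1)}, and a single group of drivers with $\mathcal C^\infty$ costs satisfying \eqref{old}, with the following property. For some $G>0$ and $c_0>0$, and for every $|c|<c_0$, there is a Nash equilibrium of total mass $G$ in which every driver pays $c$.
\end{theorem}

The drivers go from $A_1$ to $A_4$. All fluxes are triangular, with the data
\[
\begin{array}{c|ccccc}
\text{arc}&\gamma_{12}&\gamma_{23}&\gamma_{34}&\gamma_{13}&\gamma_{24}\\\hline
f_{ij}&3&2&1&4&4\\
\mu_{ij}&1&1&1&14&43\\
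d_{ij}\doteq\mu_{ij}-(j-i)&0&0&0&12&41
\end{array}
\]
There are three paths, denoted by $1234$, $134$ and $124$. We label drivers by a variable $x$. Those with label $x$ arrive at time $x+3$, and pass the node $A_i$ at time $z_i(x)+i-1$. The next lemma is a version of the thin flow conditions of \cite{KS,CCL}.

\begin{lemma}\label{thin}
Let $z_1,\dots,z_4$ be strictly increasing Lipschitz functions on $[x_0,x_8]$, all equal at $x_0$, with $z_4(x)=x$. Let $y_p\ge0$ be bounded densities, one for each path, and let $y_{ij}$ be their sum over the paths containing $\gamma_{ij}$. Set $q_{ij}\doteq z_j-z_i-d_{ij}$. Assume that, a.e.\ and for each arc,
\begin{equation}\label{compl}
y_{ij}\le f_{ij}z_j',\qquad y_{ij}=f_{ij}z_j'\ \text{ where } q_{ij}>0,\qquad y_{ij}=0\ \text{ where } q_{ij}<0 .
\end{equation}
Then sending a mass $y_p(x)\,dx$ along $p$, with the above passage times, defines a traffic pattern. Moreover $T_p^+(z_1(x))\ge x+3$ for all $p$ and all $x\in[x_0,x_8]$.
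\end{lemma}

\begin{proof}
The entrance measures have no atoms. By \eqref{tri} and \eqref{tau},
\[
\tau_{ij}\big(z_i(x)+i-1\big)=j-1+\sup_{x_0\le x'\le x}\Big\{z_i(x')+d_{ij}+\frac1{f_{ij}}\int_{x'}^xy_{ij}\Big\}.
\]
We claim that the supremum equals $\max\{z_i(x)+d_{ij},\,z_j(x)\}$. If the integral vanishes, the expression in braces is at most $z_i(x)+d_{ij}$, with equality for $x'=x$. Otherwise, move $x'$ to the right as far as possible without changing the integral. This does not decrease the expression. At the new point $q_{ij}(x')\ge0$ by \eqref{compl}, so the expression is at most $z_j(x')+\int_{x'}^xz_j'=z_j(x)$. Finally, if $q_{ij}(x)>0$, the value $z_j(x)$ is attained at the last zero of $q_{ij}$ before $x$. This proves the claim.

The exit time is therefore always at least $z_j(x)+j-1$, with equality for a.e.\ $x$ such that $y_{ij}(x)>0$. The equality gives (T2), and (T1) follows from Lemma \ref{arc}(i). The inequality gives the bound on $T_p^+$.
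\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
{\bf 1.} Consider the continuous function which equals $-1$ at $x=0$ and has slopes $2/3$, $1/6$, $2$ on the intervals $]-\infty,0[$, $]0,60[$, $]60,\infty[$. Let $\sigma$ be its convolution with a smooth even probability density, which is positive exactly on $]-\delta,\delta[$. Here $\delta>0$ is small. The function is changed only near the two corners, and
\[
\sigma''<0\ \text{ on } ]-\delta,\delta[\,,\qquad \sigma''>0\ \text{ on } ]60-\delta,60+\delta[\,.
\]
Define $x_1<x_2$ in the first interval, and $x_5$ in the second, by
\[
\sigma'(x_1)=\sigma'(x_5)=\tfrac12,\qquad\sigma'(x_2)=\tfrac13 .
\]
Choose a smooth function $\vp$ with $\vp'<0$, such that $\vp'=-2/11$ near $\sigma(x_1)$, and $\vp'=-1$ outside a compact subset of $]\sigma(-\delta),\sigma(x_2)[$. Define
\[
\psi(x+3)\doteq-\vp(\sigma(x)).
\]
Then $\psi'>0$, and $\vp(t)+\psi(t)=\sigma(t-3)-t+O(1)\to+\infty$ as $|t|\to\infty$. Thus \eqref{old} holds.

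\step2 For small $|c|$, define the increasing bijection $z_1:\R\to\R$ by
\begin{equation}\label{z1}
\vp(z_1(x))+\psi(x+3)=c .
\end{equation}
Then $z_1=\sigma-c$ outside a fixed compact subset of $]-\delta,x_2[$, and $z_1=\sigma-\frac{11}2c$ in a fixed neighborhood of $x_1$. Moreover $z_1\to\sigma$ in $\mathcal C^1$ as $c\to0$. For small $|c|$ it follows that
\begin{equation}\label{slopes}
\begin{array}{ll}
z_1'\ge\frac12\ \text{ outside }[x_1,x_5],\qquad&\frac16\le z_1'\le\frac12\ \text{ on }[x_1,x_5],\\[1mm]
z_1'\ge\frac13\ \text{ on }[x_1,x_2],&z_1'\le\frac13\ \text{ on }[x_2,59].
\end{array}
\end{equation}
The equation $z_1(x)=x$ has the two solutions $x_0=-3-3c$ and $x_8=111+c$. On $[x_0,x_8]$ define continuous functions $z_2,z_3$, and densities $y_p$, as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ll|ccc}
&&&y_{1234}&y_{134}&y_{124}\\\hline
{[x_0,x_1]}&z_2=z_1&z_3=z_1&1&0&0\\
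{[x_1,x_2]}&z_2=z_1&z_3'=1/2&1&0&0\\
{[x_2,x_3]}&z_2'=1/3&z_3'=1/2&1&0&0\\
{[x_3,x_4]}&z_2'=2z_1'/3&z_3=z_1+12&2z_1'&1-2z_1'&0\\
{[x_4,x_5]}&z_2=x-41&z_3=z_1+12&2z_1'&1-2z_1'&3-2z_1'\\
{[x_5,x_6]}&z_2=x-41&z_3'=1/2&1&0&2\\
{[x_6,x_7]}&z_2=x-41&z_3=z_2&1&0&2\\
{[x_7,x_8]}&z_2=z_1&z_3=z_1&1&0&0
\end{array}
\]
The points $x_3,x_4,x_6,x_7$ are the first ones where the function in the preceding row meets the new constraint. These constraints are $z_3=z_1+12$, $z_2=x-41$, $z_3=z_2$ and $z_2=z_1$, respectively. As $c\to0$ and then $\delta\to0$, the functions converge uniformly to the piecewise affine ones with the values
\[
\begin{array}{c|ccccccccc}
&x_0&x_1&x_2&x_3&x_4&x_5&x_6&x_7&x_8\\\hline
x&-3&0&0&36&54&60&64&70&111\\
z_1&-3&-1&-1&5&8&9&17&29&111\\
z_2&-3&-1&-1&11&13&19&23&29&111\\
z_3&-3&-1&-1&17&20&21&23&29&111
\end{array}
\]
The four meetings are transversal and occur where $z_1$ is affine. So the construction is well defined if we fix $\delta$ small and then take $|c|$ small.

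\step3 We claim that on $[x_0,x_8]$
\begin{equation}\label{order}
z_1\le z_2\le z_3\le x,\qquad z_3\le z_1+12,\qquad x\le z_2+41 .
\end{equation}
Wherever one of these inequalities is strict for the limit functions, it persists. On the remaining intervals it is an identity by construction, so we only need to examine their endpoints. Near $x_0,x_3,x_4,x_6,x_7,x_8$, the functions are affine on each side, with the same slopes as in the limit, and \eqref{order} follows. Near $x_1,x_2,x_5$ we use \eqref{slopes}: the difference $z_3-z_2$ is nondecreasing on $[x_1,x_3]$, $z_2-z_1$ is nondecreasing on $[x_2,x_3]$, and $z_3-z_1$ is nonincreasing on $[x_5,x_6]$.

By \eqref{order} we have $q_{12},q_{23},q_{34}\ge0$ and $q_{13},q_{24}\le0$. We now check \eqref{compl}, using \eqref{slopes}.
\begin{itemize}
\item On $\gamma_{34}$: $y_{34}=1=z_4'$ everywhere.
\item On $\gamma_{23}$: $y_{23}=2z_3'$ on $[x_1,x_6]$. Elsewhere $q_{23}=0$ and $y_{23}=1\le2z_3'$.
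\item On $\gamma_{12}$: $y_{12}=3z_2'$ on $[x_2,x_7]$. Elsewhere $q_{12}=0$ and $y_{12}=1\le3z_2'$.
\item On $\gamma_{13}$: $y_{13}=0$ outside $[x_3,x_5]$. On this interval $q_{13}=0$ and $0\le1-2z_1'\le4z_3'$.
\item On $\gamma_{24}$: $y_{24}=0$ outside $[x_4,x_7]$. On this interval $q_{24}=0$ and $0\le y_{24}\le3$.
\end{itemize}
Lemma \ref{thin} provides a traffic pattern, in which every driver pays $c$ by \eqref{z1}. For $x\in[x_0,x_8]$, a driver who departs at $z_1(x)$ cannot arrive before $x+3$. The same is true for all other $x$, because then $z_1(x)>x$ and every path takes at least 3 units of time. Since $\psi$ is increasing, (N2) holds. The pattern is thus a Nash equilibrium with cost $c$.

\step4 It remains to compute its mass $G(c)=\int(y_{34}+y_{24})\,dx$. On $[x_2,x_7]$ we have $y_{24}=y_{12}-y_{23}=3z_2'-1+y_{13}$. On $[x_1,x_5]$ we have $y_{13}=1-2z_3'$. Outside these respective intervals the two densities vanish. Therefore
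\begin{align*}
G(c)={}&(x_8-x_0)+3\big(z_1(x_7)-z_1(x_2)\big)-(x_7-x_2)\\
&+(x_5-x_1)-2\big(z_1(x_5)+12-z_1(x_1)\big).
\end{align*}
The points $x_1,x_2,x_5$ do not depend on $c$. Moreover $x_8-x_0=114+4c$, $x_7=70+c$, and
\[
z_1(x_7)=29+c,\quad z_1(x_2)=\sigma(x_2)-c,\quad z_1(x_5)=\sigma(x_5)-c,\quad z_1(x_1)=\sigma(x_1)-\tfrac{11}2c .
\]
Hence
\[
G(c)-G(0)=4c+6c-c-2\Big(\frac{11}2-1\Big)c=0 .
\]
All these equilibria have the same mass, which completes the proof.
\end{proof}

\begin{remark}
If the slope $-2/11$ is replaced by $-1/\omega$, the same computation gives $G'(c)=11-2\omega$. For $\omega>11/2$ we obtain a family of equilibria along which adding drivers lowers the cost of everyone. The examples in Theorems \ref{opt} and \ref{multi} use triangular fluxes. We have not proved their analogues for strictly concave fluxes.
\end{remark}

\end{document}
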